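\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lanbox}{\hfill\rule{0.25cm}{0.25cm}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A dichotomy in the Markov sequence problem\\ for Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gasper's theorem says that for $\alpha\ge\beta>-1$, with $\beta\ge-1/2$ or $\alpha+\beta\ge0$, the Markov sequences for the Jacobi polynomials form a simplex whose extreme points lie on a curve. We treat all of the remaining parameters. For each of them, we prove that the Markov sequences do not form a simplex, that the extreme points have infinite box dimension, and that positivity of a kernel cannot be tested on a closed null set. Thus each of the three opposite properties characterizes Gasper's range.
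\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 33C45, 46A55, 43A62}

\section{Introduction}

\subsection{The Markov Sequence Problem and the Range of Gasper's Theorem}

Let $\mu$ be the probability measure on $[-1,1]$ with density proportional to $(1-x)^\alpha(1+x)^\beta$. By the symmetry $x\mapsto-x$, we may and do assume $\alpha\ge\beta>-1$. Let $p_n$ be the orthonormal polynomials for $\mu$, with $p_n(1)>0$, and put $P_n=p_n/p_n(1)$.

A sequence $\lambda=\{\lambda_n\}_{n\ge0}$ is a {\em Markov sequence} if $\lambda_0=1$ and there is a positivity preserving operator $K$ on $L^2(\mu)$ with $Kp_n=\lambda_np_n$ for all $n$. These sequences form a convex set $\M\subset[-1,1]^{\mathbb N}$, which is closed under termwise products. The {\em Markov sequence problem} asks for a description of $\M$. In statistics it is known as Lancaster's problem for beta margins \cite{L,GS}.

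Bochner \cite{B} solved the problem in the ultraspherical case. The most general solution known is the following.

\begin{thm}[\bf Gasper \cite{G1,G2}]\label{gasper}
There are probability measures $\mu_{x,y}$ on $[-1,1]$ such that
\begin{equation}\label{prod}
P_n(x)P_n(y)=\int P_n\dd\mu_{x,y}\qquad\text{for all } n\ge0,\ \ x,y\in[-1,1],
\end{equation}
if and only if $\beta\ge-1/2$ or $\alpha+\beta\ge0$.
\end{thm}

The product formula (\ref{prod}) holds exactly when $\M$ consists of the mixtures of the sequences $\{P_n(z)\}_{n\ge0}$, and the mixing measure is then unique \cite{BH,CGL}. Carlen, Geronimo and Loss \cite{CGL} gave an elementary proof of this description for $\beta\ge-1/2$.

\begin{defi}[\bf Exceptional Parameters]
The pair $(\alpha,\beta)$ is {\em exceptional} if $\beta<-1/2$ and $\alpha+\beta<0$.
\end{defi}

This range contains all the ultraspherical polynomials of negative index. Here Theorem~\ref{gasper} says only that one candidate for the set of extreme points fails. It leaves open whether some other family of sequences, depending on one or several parameters, can take its place. It also leaves open whether $\M$ is still a simplex. For orthonormal bases on finite sets, Bakry and Huet \cite[Section 2.3]{BH} asked whether being a simplex forces a product formula. We answer both questions for the Jacobi polynomials.

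\subsection{The dichotomy}

Let $\CC$ be the cone generated by $\M$. Recall that $\M$ is a {\em Choquet simplex} if $\CC-\CC$ is a vector lattice in the order defined by $\CC$. Equivalently, each Markov sequence is a mixture of extreme ones in exactly one way \cite{Ph}.

We metrize termwise convergence on $\M$ by
$$d(\lambda,\lambda')=\sup_{n\ge0}\frac{|\lambda_n-\lambda_n'|}{n+1}\ .$$
For $E\subset\M$, let $\NN(E,\eta)$ be the least number of closed balls of radius $\eta$ in $\M$ that cover $E$. The set $E$ has {\em finite box dimension} if $\NN(E,\eta)\le\eta^{-D}$ for some $D$ and all small $\eta$. We say that $E$ {\em generates} $\M$ if its closed convex hull is $\M$. Finally, let $V$ be the real span of the {\em polynomial kernels} $p_n(x)p_n(y)$.

\begin{thm}[\bf Dichotomy]\label{main}
For all $\alpha\ge\beta>-1$, the following are equivalent:

\smallskip
\noindent{\em (1)} $\beta\ge-1/2$ or $\alpha+\beta\ge0$.

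\smallskip
\noindent{\em (2)} $\M$ is the set of sequences $\lambda_n=\int P_n\dd\nu$ with $\nu$ a probability measure on $[-1,1]$.

\smallskip
\noindent{\em (3)} $\M$ is a Choquet simplex.

\smallskip
\noindent{\em (4)} The set of extreme points of $\M$ has finite box dimension.

\smallskip
\noindent{\em (5)} There is a closed set $\Sigma\subset[-1,1]^2$ of Lebesgue measure zero such that every $u\in V$ that is nonnegative on $\Sigma$ is nonnegative on $[-1,1]^2$.
\end{thm}

The equivalence of (1) and (2) is Gasper's, and it yields (3), (4) and (5) at once. What is new is that each of (3), (4) and (5) implies (1). For (4) we prove a much stronger statement.

\begin{thm}[\bf Entropy of Generating Sets]\label{entropy}
Let $(\alpha,\beta)$ be exceptional. There is a $\gamma>0$ such that for every set $E$ that generates $\M$, and all small $\eta$,
$$\log\NN(E,\eta)\ge\eta^{-\gamma}\ .$$
\end{thm}

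Rounding the coordinates gives $\log\NN(\M,\eta)\le C/\eta$. So, apart from the value of the exponent, the set of extreme points is as large as $\M$ itself.

\begin{cl}\label{nofam}
Let $(\alpha,\beta)$ be exceptional. Let $\lambda(z)$ be a family of Markov sequences, indexed by a bounded subset of some $\R^k$, such that for some $C$, $A\ge1$ and $\kappa>0$,
\begin{equation}\label{holder}
|\lambda_n(z)-\lambda_n(z')|\le C(n+1)^A|z-z'|^\kappa\ .
\end{equation}
Then some Markov sequence is not a mixture of the $\lambda(z)$.
\end{cl}

\noindent{\bf Proof:} Since $|\lambda_n|\le1$, (\ref{holder}) gives $d(\lambda(z),\lambda(z'))\le C'|z-z'|^{\kappa/A}$. Hence the family has finite box dimension, and by Theorem~\ref{entropy} it does not generate $\M$. \lanbox

Some regularity has to be assumed here, since a Peano curve passes through all of $\M$. We do not list the extreme points in the exceptional range. The corollary shows that no list of the Bochner--Gasper kind exists.

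\medskip
\noindent{\bf Proof that (1) implies (3), (4) and (5):} By (2), $\M$ is affinely homeomorphic to the simplex of probability measures on $[-1,1]$, and its extreme points are the sequences $\{P_n(z)\}$. Since $|P_n|\le1$, Markov's inequality gives $|P_n'|\le n^2$. Thus (\ref{holder}) holds, which gives (4). By (\ref{prod}), we may take $\Sigma=\{y=1\}$ in (5). \lanbox

\subsection{Polynomial kernels and a wave equation}

Throughout, we write
$$s=\alpha+\tfrac12\ ,\qquad t=\beta+\tfrac12\ .$$
For exceptional parameters, $-1/2<t<0$ and $t\le s<3/2$. Following Bateman and Koornwinder \cite{K}, put
$$X=\tfrac12\sqrt{(1-x)(1-y)}\ ,\qquad Y=\tfrac12\sqrt{(1+x)(1+y)}\ ,\qquad a=Y-X\ ,\qquad b=Y+X\ .$$
If $x=\cos\theta$ and $y=\cos\theta'$, then $a=\cos\frac{\theta+\theta'}2$ and $b=\cos\frac{\theta-\theta'}2$. Hence $(x,y)\mapsto(a,b)$ maps the half square $x\le y$ homeomorphically onto the triangle
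$$\Delta=\{(a,b)\ :\ |a|\le b\le1\}\ ,$$
and it is a diffeomorphism between the interiors. We regard symmetric kernels as functions on $\Delta$, whose sides are $X=0$, $Y=0$ and $b=1$.

We identify $u=\sum\lambda_np_n(x)p_n(y)\in V$ with its sequence of coefficients, and associate to it the functions
\begin{equation}\label{fv}
f(c)=u\big|_{X=0,\,Y=c}\ ,\qquad v=X^sY^tu\ .
\end{equation}
Thus $f$ is the restriction of $u$ to the edge $y=1$, written in the variable $c=\sqrt{(1+x)/2}$. Let $\M_0=\M\cap V$. This is the set of nonnegative $u\in V$ with $\lambda_0=1$.

\begin{lm}\label{bateman}
The kernels
$$U_k=\sum_{i+j=k}\frac{X^{2i}\,Y^{2j}}{i!\,j!\,(\alpha+1)_i(\beta+1)_j}\ ,\qquad k\ge0\ ,$$
form a basis of $V$, and $\M_0$ is dense in $\M$. For every $u\in V$, in the interior of $\Delta$,
\begin{equation}\label{wave}
v_{ab}=qv\ ,\qquad\text{where}\qquad q=\frac{t(t-1)}{(a+b)^2}-\frac{s(s-1)}{(b-a)^2}\ .
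\end{equation}
\end{lm}

\noindent{\bf Proof:} We use the method of \cite{CGL}. Let $\xi=(1-x)/2$ and $h=\alpha+\beta+2$. The beta integral shows that the symmetric kernel $k!(h)_kU_k$ maps $\xi^n$ to
$$\frac1{(h+k)_n}\sum_{i=0}^k\binom ki\xi^i(1-\xi)^{k-i}(\alpha+1+i)_n\ .$$
This is a polynomial of degree at most $n$, in which $\xi^n$ has the coefficient
$$d_{k,n}=k(k-1)\cdots(k-n+1)/(h+k)_n\ .$$
Therefore $k!(h)_kU_k=\sum_{n\le k}d_{k,n}p_n(x)p_n(y)$. As $d_{k,k}\ne0$, the $U_k$ form a basis. If $\lambda\in\M$, then $\{d_{k,n}\lambda_n\}_n$ lies in $\M_0$ and tends to $\lambda$ as $k\to\infty$.

Finally, both $\partial_X^2+\frac{2s}X\partial_X$ and $\partial_Y^2+\frac{2t}Y\partial_Y$ map $U_k$ to $4U_{k-1}$, where $U_{-1}=0$. So they agree on $V$. Conjugating by $X^sY^t$ and using $\partial_Y^2-\partial_X^2=4\partial_a\partial_b$ gives (\ref{wave}). \lanbox

By taking weak limits, each $\lambda\in\CC$ determines a unique positive measure $m_\lambda$ on the square with
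$$\int p_j(x)p_k(y)\dd m_\lambda=\lambda_j\delta_{jk}\ .$$
Conversely, a positive measure with moments of this form has both marginals equal to $\lambda_0\mu$, and conditional expectation shows that $\lambda\in\CC$. It follows that $\M$ is compact, and that the order on $\CC-\CC$ is the order of the measures $m_\lambda$. Note also that $V\subset\CC-\CC$.

\medskip
From now on, $(\alpha,\beta)$ is exceptional. In Section~\ref{zero} we show that (3) and (5) fail. Theorem~\ref{entropy} is proved in Section~\ref{small} for $\alpha\le-1/2$, and in Section~\ref{large} for $\alpha>-1/2$. By the Krein--Milman theorem, it shows that (4) fails, and this completes the proof of Theorem~\ref{main}. Section~\ref{hist} discusses earlier work.

\section{Interior zeros and the simplex property}\label{zero}

\subsection{A kernel that vanishes only in the interior}

Let $\Omega$ be the interior of $\Delta$ when $\alpha>\beta$. When $\alpha=\beta$, let $\Omega$ be the interior with the line $a=0$ removed.

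\begin{lm}\label{u0}
There is a nonnegative $u_0\in V$ whose zero set is a nonempty subset of $\Omega$.
\end{lm}

\noindent{\bf Proof:} There is a $u\in V$ with $f\ge0$ that is negative somewhere. Otherwise, each linear functional $P_n\mapsto P_n(x)P_n(y)$ would be nonnegative on nonnegative polynomials, and (\ref{prod}) would hold, contrary to Theorem~\ref{gasper}. After adding a small constant, we have $f>0$ on $[0,1]$, and $u(p)<0$ at some $p\in\Omega$.

The numbers $(\beta+1)_k/(\alpha+1)_k$ are the moments of a probability measure on $[0,1]$. By the formula for $U_k$, the value of $u$ at a point of the side $Y=0$ is therefore an average of values of $f$. Thus $u>0$ on that side too.

For the side $b=1$, write
$$k!^2\,U_k=\sum_{i+j=k}\left[\binom kiX^iY^j\right]^2\frac{i!\,j!}{(\alpha+1)_i(\beta+1)_j}\ .$$
The last fraction lies between two fixed powers of $k$, and the sum of the squared brackets lies between $b^{2k}/(k+1)$ and $b^{2k}$. Hence $k^{-C}b^{2k}\le k!^2U_k\le k^Cb^{2k}$ for $k\ge2$. Choose $\kappa$ with $b(p)<\kappa<1$. The nonnegative kernels $\kappa^{-2k}k!^2U_k$ tend to $0$ at $p$, and to infinity uniformly on $b=1$. Adding one of them to $u$ makes it positive on $\partial\Delta$ and keeps $u(p)<0$.

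If $\alpha=\beta$, then $V$ is invariant under $y\mapsto-y$, which replaces $b$ by $\sqrt{1-a^2}$. So the same device also makes $u$ positive on $a=0$. Now take $u_0=u-\min u$. \lanbox

Let $G$ be the span of $U_1$, $U_2$ and $U_3$. Let $G_0$ be a ball about $0$ in $G$, so small that for $g\in G_0$ all minimizers of $u_0+g$ lie in $\Omega$.

\begin{lm}\label{thick}
For each $p\in\Omega$, the map $g\mapsto\nabla g(p)$ takes $G$ onto $\R^2$. Moreover, if a set $Z\subset\Delta$ contains a minimizer of $u_0+g$ for almost every $g\in G_0$, then $Z$ is not a null set.
\end{lm}

\noindent{\bf Proof:} Put $A=\alpha+1$ and $B=\beta+1$, and use the coordinates $\xi_1=X^2/A$, $\xi_2=Y^2/B$. Since $U_1=\xi_1+\xi_2$, a tangent vector that annihilates $G$ is a multiple of $\partial=\partial_{\xi_1}-\partial_{\xi_2}$. One computes
$$\partial U_2=\frac{\xi_2}{B+1}-\frac{\xi_1}{A+1}\ ,$$
$$\partial U_3=-\frac{A\xi_1^2}{(A+1)(A+2)}+\frac{(A-B)\xi_1\xi_2}{(A+1)(B+1)}+\frac{B\xi_2^2}{(B+1)(B+2)}\ .$$
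If $\partial U_2=0$, then $(\xi_1,\xi_2)=\tau(A+1,B+1)$ with $\tau>0$, and $\partial U_3=\tau^2\big(\frac A{A+2}-\frac B{B+2}\big)$. This vanishes only if $A=B$. In that case $X=Y$, so that $p\notin\Omega$. The first claim follows.

Consequently, $\{(p,g)\in\Omega\times G:\nabla(u_0+g)(p)=0\}$ is a smooth bundle of affine lines over $\Omega$. If $Z$ is null, the part of this three dimensional manifold that lies over $Z$ is null. So is its image under the smooth projection to the three dimensional space $G$. But this image contains almost all of $G_0$. \lanbox

\subsection{The failure of properties (5) and (3)}

\noindent{\bf Proof that (5) fails:} Let $\Sigma$ be a closed set on which positivity can be tested, and let $Z$ be its image in $\Delta$. For $g\in G_0$, the kernel $u_0+g-\min_Z(u_0+g)$ is nonnegative on $Z$, hence everywhere. So $Z$ contains a minimizer of $u_0+g$. By Lemma~\ref{thick}, $Z$ is not null, and then neither is $\Sigma$. \lanbox

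\noindent{\bf Proof that (3) fails:} The idea is that at the minimizers found above, lattice operations must be the pointwise ones. These create corners that the wave equation does not allow.

Let ${\mathcal P}$ be the set of $p\in\Omega$ for which there is a nonnegative $h\in V$, with $h(p)=0$, such that every element of $G$ is constant on the zero set of $h$. The concave function $g\mapsto\min(u_0+g)$ is differentiable almost everywhere on $G_0$. Evaluation at any minimizer of $u_0+g$ is a supergradient of this function. Hence, at a point of differentiability, all minimizers define the same functional on $G$, and so they belong to ${\mathcal P}$. By Lemma~\ref{thick}, ${\mathcal P}$ is not null.

Fix a point $p_0\in{\mathcal P}$ at which ${\mathcal P}$ has outer density one. By Lemma~\ref{thick}, we can choose $g\in G+\R$ such that, in the coordinates $(a,b)$,
\begin{equation}\label{grad}
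g(p_0)=0\ ,\qquad\nabla(X^sY^tg)(p_0)=(1,1)\ .
\end{equation}
Let $g_+$ be the pointwise positive part of $g$, and let
$$\widehat g=\inf\{h'\in V\ :\ h'\ge g_+\}\ .$$
If $p\in{\mathcal P}$, with $h$ as above, and $\epsilon>0$, then by compactness $g_+(p)+\epsilon+Mh\ge g_+$ on $\Delta$ for large $M$. Thus the Borel set ${\mathcal P}'=\{\widehat g=g_+\}$ contains ${\mathcal P}$, and it has density one at $p_0$.

Suppose that $\M$ is a simplex, and let $\lambda\in\CC$ be the least upper bound of $g$ and $0$. Every $h'$ in the definition of $\widehat g$ is an upper bound of $g$ and $0$, and countably many of them suffice to give the infimum. Hence $m_\lambda$ has a bounded density $w$ with respect to $\mu\otimes\mu$, and $g_+\le w\le\widehat g$ almost everywhere. In particular, $w=g_+$ almost everywhere on ${\mathcal P}'$.

Since $m_\lambda$ is a weak limit of polynomial kernels, $v=X^sY^tw$ solves (\ref{wave}) in the sense of distributions. Integrate over a square of side $\epsilon$. For each small $\epsilon$, and almost every $z$ near $p_0$, we get
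\begin{equation}\label{corners}
v(z+(\epsilon,0))+v(z-(0,\epsilon))-v(z)-v(z+(\epsilon,-\epsilon))=O(\epsilon^2)\ .
\end{equation}
Because of the density property, we may choose $z$ with $|z-p_0|_\infty\le\epsilon/10$ such that (\ref{corners}) holds and $w=g_+$ at all four corners. Then (\ref{grad}) shows that the left side of (\ref{corners}) is at least $4\epsilon/5-O(\epsilon^2)$. This is a contradiction for small $\epsilon$. \lanbox

\section{The entropy bound for $\alpha\le-1/2$}\label{small}

The strategy is the same here and in the next section. We show that the oscillation of a Markov kernel cannot concentrate in a small region. A given kernel is then almost uncorrelated with a random oscillation. On the other hand, most random oscillations do occur in some Markov kernel. This requires a very large supply of extreme points.

\subsection{Random signs}

Below, $N$ is a large integer. Sums over $n$ with no stated range run over $N<n\le2N$, and the $\epsilon_n$ are independent uniform random signs. ``With high probability'' means with probability tending to one as $N\to\infty$. Constants do not depend on $N$ or on the Markov sequence. We use Hoeffding's inequality
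$${\rm Prob}\Big\{\sum\epsilon_nx_n\ge R\Big\}\le e^{-R^2/2}\qquad\text{for}\quad\sum x_n^2\le1\ ,\quad R\ge0\ .$$

\begin{lm}\label{count}
Let $T_n$ and $S$ be real, affine, $L$-Lipschitz functions on $\M$, with $S\ge1$ and $\sum T_n^2\le S^2$. Let $R\ge1$. Suppose that with probability at least $1/2$, there is a $\lambda\in\M$ such that $\sum\epsilon_nT_n(\lambda)\ge RS(\lambda)$. Then every set $E$ that generates $\M$ satisfies
$$\NN\big(E,(2NL)^{-1}\big)\ge\tfrac12e^{(R-1)^2/2}\ .$$
\end{lm}

\noindent{\bf Proof:} By the Schwarz inequality, $R\le\sqrt N$. Hence the affine function $\sum\epsilon_nT_n-RS$ is $2NL$-Lipschitz. With probability at least $1/2$, its supremum over $\M$, which equals its supremum over $E$, is nonnegative. In that event, any cover of $E$ by balls of radius $(2NL)^{-1}$ has a center $e$ with
$$\sum\epsilon_nT_n(e)\ge RS(e)-1\ge(R-1)S(e)\ .$$
For each fixed $e$, this has probability at most $e^{-(R-1)^2/2}$. \lanbox

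To prove Theorem~\ref{entropy}, it therefore suffices to satisfy the hypotheses of Lemma~\ref{count} for all large $N$, with $L\le N^A$ and $R\ge N^\kappa$ for fixed $A,\kappa>0$.

We also need the following standard estimate of Salem--Zygmund type \cite{SZ}.

\begin{lm}\label{sz}
Let $g_n$ be real functions on a fixed bounded subset of $\R^2$, with $|g_n|\le1$ and Lipschitz constants at most $N^A$. With high probability, $\sup|\sum\epsilon_ng_n|\le C\sqrt{N\log N}$.
\end{lm}

\noindent{\bf Proof:} Apply Hoeffding's inequality at each point of an $N^{-A-1}$-net. \lanbox

\subsection{A sector estimate}

In the rest of this section, $\alpha\le-1/2$. Put $\rho=(s+t)/2$. We use three classical facts.

\smallskip
\noindent(i) Locally uniformly for $0<\theta<\pi$, with $A(\theta)$ positive and continuous,
$$p_n(\cos\theta)=A(\theta)\cos\big((n+\rho)\theta-\pi s/2\big)+O\big(1/(n+1)\big)\ .$$
This is Darboux's formula \cite[Theorem 8.21.8]{Sz}.

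\smallskip
\noindent(ii) Since $\alpha,\beta\le-1/2$, the $p_n$ are uniformly bounded on $[-1,1]$; see \cite[Theorem 7.32.1]{Sz}.

\smallskip
\noindent(iii) The Poisson kernel $\sum_{n\ge0}e^{-n\tau}p_n(x)p_n(y)$ is nonnegative for $\tau>0$. This follows from Bailey's formula \cite{Bai}, which is valid for all $\alpha,\beta>-1$.

\smallskip
For $\lambda\in\M$ and $\im z>0$, define
$$\Phi(z)=\sum_{n\ge0}\lambda_ne^{i(n+\rho)z}\ ,$$
and let $I=[\pi/2-1/4,\pi/2+1/4]$. The trivial bound for the next integral is $CN$. The gain comes from $t<0$.

\begin{prop}\label{sector}
For all $\lambda\in\M$,
$$\int_I|\Phi(\xi+i/N)|^2\dd\xi\le CN^{1+t}(\log N)^2\ .$$
\end{prop}

\noindent{\bf Proof:} Let $1/(2N)\le\tau\le1$. By (iii), $\sum_{n\ge0}\lambda_ne^{-(n+\rho)\tau}p_n(x)p_n(y)\ge0$. Insert (i) and use $|\lambda_n|\le1$. For $\theta,\theta'\in[\pi/16,15\pi/16]$, this gives
\begin{equation}\label{two}
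\re\Phi(\theta-\theta'+i\tau)+\re\big[e^{-i\pi s}\Phi(\theta+\theta'+i\tau)\big]\ge-C\log N\ .
\end{equation}
Termwise integration shows that the integral of $\Phi(\xi+i\tau)$ over any interval of real $\xi$ of bounded length is $O(\log N)$.

Let $\pi/4\le\xi\le3\pi/4$. First fix $\theta-\theta'=\xi$ in (\ref{two}), and average over $|\theta+\theta'-\pi|\le\pi/8$. Next fix $\theta+\theta'=2\pi-\xi$, and average over $|\theta-\theta'|\le\pi/8$. Since $2\rho=s+t$,
$$\cos\big((n+\rho)(2\pi-\xi)-\pi s\big)=\cos\big((n+\rho)\xi-\pi t\big)\ ,$$
and so the two averages give
$$\re\Phi(\xi+i\tau)\ge-C\log N\ ,\qquad\re\big[e^{-i\pi t}\Phi(\xi+i\tau)\big]\ge-C\log N\ .$$
Put $\Psi=e^{-i\pi t/2}\Phi+C_1\log N$, with $C_1$ large. On the rectangle $[\pi/4,3\pi/4]\times[1/(2N),1]$, both $e^{i\pi t/2}\Psi$ and $e^{-i\pi t/2}\Psi$ have positive real part. That is,
$$|\arg\Psi|<(1+t)\pi/2\ .$$

This has two consequences. First, $|\Psi|\le C\re\Psi$, so that $\int_I|\Psi(\xi+i/N)|\dd\xi\le C\log N$.

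Second, $\Psi^{1/(1+t)}$ has positive real part. Any analytic function $F$ with positive real part in the unit disk satisfies $|F(z)|\le2|F(0)|\frac{1+|z|}{1-|z|}$. For $\xi\in I$, apply this in the disk of radius $1/4$ centered at $\xi+i(1/4+1/(2N))$. At the center $|\Psi|\le C\log N$, and we obtain $|\Psi(\xi+i/N)|\le CN^{1+t}\log N$.

Multiplying the two bounds proves the proposition. \lanbox

\noindent{\bf Proof of Theorem~\ref{entropy} for $\alpha\le-1/2$:} Define
$$T_n(\lambda)=\re\int_I\Phi(\xi+i/N)\,e^{-i(n+\rho)\xi}\dd\xi\ .$$
These functions are $CN^2$-Lipschitz. By Bessel's inequality and Proposition~\ref{sector}, $\sum T_n^2\le S^2$, where $S$ is the constant $CN^{(1+t)/2}\log N$.

Let $\delta=\delta_0(N\log N)^{-1/2}$, and consider
$$u=1+\delta\sum\epsilon_ne^{(n+\rho)/N}p_n(x)p_n(y)\ .$$
By (ii) and Markov's inequality, Lemma~\ref{sz} applies to this sum. Hence, if $\delta_0$ is a small enough constant, $u\in\M_0$ with high probability.

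Let $Q(\xi)=\sum\epsilon_ne^{i(n+\rho)\xi}$. For this $u$ we have $\Phi(\xi+i/N)=e^{i\rho(\xi+i/N)}+\delta Q(\xi)$, and so
$$\sum\epsilon_nT_n(u)=\delta\int_I|Q|^2\dd\xi+O(1)\ .$$
The integral has mean $N/2$. Its variance is at most $C\sum_{n\ne k}(n-k)^{-2}\le CN$. So it exceeds $N/4$ with high probability. Thus Lemma~\ref{count} applies with $R=C^{-1}N^{|t|/2}(\log N)^{-3/2}$. \lanbox

\section{The entropy bound for $\alpha>-1/2$}\label{large}

Now $0<s<3/2$, and the kernel $u$ is smoother than its edge values $f$ by $s$ derivatives. We work near a zero $(a_0,b_0)$ of the kernel $u_0$ of Lemma~\ref{u0}. If a Markov kernel is small near this point, then $f$ cannot concentrate near $b_0$. But since $u_0$ vanishes to second order and $s<2$, there is still room for $f$ to oscillate.

\subsection{Recovering the edge values from the interior}

The following is a form of Gasper's kernel formula. We include the derivation because we need it for $\beta<-1/2$.

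\begin{lm}\label{kernel}
Let $u\in V$ and $0<a<b\le1$. With $\Lambda=(b-c)(c-a)/(2Yc)$,
$$u(a,b)=\frac{2^{s-1}\Gamma(\alpha+1)}{\sqrt\pi\,\Gamma(s)}\,\frac{Y^{\alpha-\beta-1}}{X^{2\alpha}}\int_a^bc^{\alpha+\beta}\,\Lambda^{s-1}\,{}_2F_1\big(1-t,t;s;\Lambda/2\big)\,f(c)\dd c\ .$$
\end{lm}

\noindent{\bf Proof:} For $\alpha>\beta>-1/2$, Koornwinder's product formula \cite{K,CGL} reads
$$u=\frac{2\Gamma(\alpha+1)}{\sqrt\pi\,\Gamma(t)\Gamma(\alpha-\beta)}\int_{|z|<1,\ \im z>0}f(|Y+Xz|)\,(1-|z|^2)^{\alpha-\beta-1}(\im z)^{2\beta}\dd^2z\ .$$
Put $Y+Xz=ce^{i\phi}$, so that $X^2(1-|z|^2)=2Yc(\cos\phi-1+\Lambda)$. The substitution $\cos\phi=1-\Lambda\tau$ turns the integral over $\phi$ into Euler's integral for ${}_2F_1$, and gives the stated formula.

Now take $f=c^{2k}$, so that $u=k!(\beta+1)_kU_k$. Since $0\le\Lambda<1$, both sides are analytic in $(\alpha,\beta)$ for $\re\alpha>-1/2$, $\re\beta>-1$. So the formula holds throughout this range. \lanbox

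Fix numbers $|a_0|<a_1<a_2<b_1<b_0<b_2<1$. The rectangle ${\mathcal R}=[-a_2,a_2]\times[b_1,b_2]$ lies in the interior of $\Delta$. For $u\in\M_0$, we have $\iint u\dd\mu\dd\mu=\int u(x,1)\dd\mu=1$, and hence
\begin{equation}\label{mass}
\iint_{\mathcal R}v\dd a\dd b+\int_{a_1}^{b_2}f\dd c\le C\ .
\end{equation}
Fix a smooth function $0\le\zeta\le1$, supported in $(b_1,b_2)$ and equal to $1$ near $b_0$. Put
$$\ell=N^{-s/2}\ ,\qquad r=\ell^{3/(1+s)}\ ,\qquad I=[b_0-\ell,b_0+\ell]\ .$$
Since $s<2$, we have $1/N\le r\le\ell$. Let $\chi$ be a smooth probability density supported in $[a_0-\ell,a_0+\ell]$, obtained by rescaling a fixed one. Define
$$\overline v(b)=\int\chi(a)v(a,b)\dd a\ ,\qquad S(u)=\lambda_0+\int\frac{\zeta(b)\,\overline v(b)}{(\ell^2+(b-b_0)^2)^{3/2}}\dd b\ .$$

\begin{prop}\label{spread}
For every $u\in\M_0$ and every interval $J\subset I$ of length $r$,
$$\int_Jf\dd c\le CrS(u)\ .$$
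\end{prop}

\noindent{\bf Proof:} Fix a smooth probability density $\chi_1$ supported in $(a_1,a_2)$, and put
$$H(b)=\int\chi_1(a)v(a,b)\dd a\ ,\qquad b_1\le b\le b_2\ .$$
By Lemma~\ref{kernel},
\begin{equation}\label{abel}
H(b)=\int_{a_1}^b(b-c)^{s-1}k(b,c)f(c)\dd c\ ,
\end{equation}
where $k$ is smooth for $a_1\le c\le b$, and $k(b,b)>0$. The factor $(c-a)^{s-1}$ does not affect smoothness, because it is integrated against a smooth, compactly supported function of $a$.

\smallskip
{\em Step 1: Comparison of $\overline v$ with $H$.} For a smooth function $\omega$ on ${\mathcal R}$, put
$$[\omega](b)=\int_{-a_2}^{a_2}\omega v\dd a\ ,\qquad\overline\omega(b)=\int_{-a_2}^{a_2}\omega\dd a\ ,\qquad\widetilde\omega(a,b)=\int_{-a_2}^a(\omega-\overline\omega\chi_1)\dd a'\ .$$
Since $\widetilde\omega$ vanishes at $a=\pm a_2$, we have $[\omega]-\overline\omega H=-\int\widetilde\omega\,v_a\dd a$. Differentiating in $b$, using (\ref{wave}), and integrating by parts again gives
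\begin{equation}\label{transfer}
\big([\omega]-\overline\omega H\big)'=\big[\widetilde\omega_{ab}-q\widetilde\omega\big]\ .
\end{equation}

First take $\omega=1$. By (\ref{mass}) and (\ref{transfer}), both $[1]-2a_2H$ and its derivative are bounded in $L^1(b_1,b_2)$. Hence this function is uniformly bounded. Since $v\ge0$, it follows that for every $\omega$,
\begin{equation}\label{bracket}
|[\omega]|\le C\|\omega\|_\infty(H+1)\ .
\end{equation}

Next take $\omega=\chi$, and put $w=\overline v-H$. Then $w'=[\omega_1]$, where $\omega_1=-q\widetilde\chi$. The function $\widetilde\chi$ depends only on $a$, and $|\widetilde\chi|\le1$. So $\omega_1$, $\sigma:=\overline\omega_1$, and each of their derivatives in $b$ are bounded independently of $N$. Applying (\ref{transfer}) to $\omega_1$ and using (\ref{bracket}), we get
$$|w'|\le C(H+1)\ ,\qquad|w''-(\sigma H)'|\le C(H+1)\ .$$
In particular, the total variation of $w$ is at most $C$. Since $\int\zeta|w|\le\int\zeta\overline v+C\le CS$, we also have $|w|\le CS$. Altogether,
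\begin{equation}\label{compare}
(\zeta\overline v)''=(\zeta H)''+(\zeta\sigma H)'+O(H+S)\ .
\end{equation}

\smallskip
{\em Step 2: Abel inversion.} Let
$$\II h(b)=\int_{b_1}^b(b-b')^{1-s}h(b')\dd b'\ .$$
On smooth functions that vanish near $b_1$, $\II$ commutes with differentiation. Let $\varphi$ be either $\zeta$ or $\zeta\sigma$, extended by zero. By (\ref{abel}) and the substitution $b'=c+\tau(b-c)$,
$$\II(\varphi H)(b)=\int_{a_1}^b(b-c)\,k_\varphi(b,c)f(c)\dd c\ ,$$
where
$$k_\varphi(b,c)=\int_0^1(1-\tau)^{1-s}\tau^{s-1}\,\varphi(b')\,k(b',c)\dd\tau\ .$$
The function $k_\varphi$ is smooth, with bounds independent of $N$. By (\ref{mass}),
$$(\II(\varphi H))'=O(1)\ ,\qquad(\II(\varphi H))''=k_\varphi(b,b)f(b)+O(1)\ .$$
The same substitution gives $\II H\le C$. Near $b_0$, $k_\zeta(b,b)$ is bounded below by a positive constant. Applying $\II$ to (\ref{compare}), we conclude that in a fixed neighborhood of $b_0$,
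\begin{equation}\label{invert}
C^{-1}f\le(\II(\zeta\overline v))''+CS\ .
\end{equation}

\smallskip
{\em Step 3: Integration against a bump function.} Let $b_*$ be the midpoint of $J$. Choose a smooth function $0\le\psi\le1$, equal to $1$ on $J$, supported in $[b_*-r,b_*+r]$, with $|\psi''|\le Cr^{-2}$. Then
$$\int\psi\,(\II(\zeta\overline v))''\dd b=\int\zeta\,\overline v\,\psi^*\dd b\ ,\qquad\psi^*(b)=\int_b^\infty(b'-b)^{1-s}\psi''(b')\dd b'\ .$$
We have $|\psi^*(b)|\le Cr(r+|b-b_*|)^{-1-s}$. Indeed, this is immediate for $b\ge b_*-2r$, and for smaller $b$ it follows by integrating by parts twice. Moreover,
$$(r+|b-b_*|)^{-1-s}\le C(\ell^2+(b-b_0)^2)^{-3/2}\ .$$
For $|b-b_0|\le2\ell$ this holds because $r^{1+s}=\ell^3$, and for the remaining $b\in[b_1,b_2]$ because $1+s<3$. Integrating (\ref{invert}) against $\psi$ now gives the result. \lanbox

\subsection{Random Bessel kernels}

\noindent{\bf Proof of Theorem~\ref{entropy} for $\alpha>-1/2$:} Let $0\le\vartheta\le1$ be a fixed nonzero smooth bump function, rescaled to be supported in $I$. For $u\in V$, define
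$$T_n(u)=\int\vartheta(c)\,c^tf(c)\cos(nc-\pi t/2)\dd c\ .$$

We first extend $T_n$ and $S$ to $\M$. Each of them has the form $\sum_{k\ge0}\lambda_ke_k$. Apart from the term $\lambda_0$ in $S$, the number $e_k$ is obtained by integrating a smooth function, supported in a fixed interior compact set, against $p_k(1)p_k(x)$ or $p_k(x)p_k(y)$. The $C^4$ norm of this function is at most a fixed power of $N$. Integrate by parts twice with the Jacobi differential operator, whose $k$th eigenvalue is of order $k^2$. Since $p_k(1)=O(k^s)$ and $s<3/2$, we get $\sum_k(k+1)|e_k|\le N^A$. Thus $T_n$ and $S$ extend to affine $N^A$-Lipschitz functions on $\M$, with $S\ge1$. The defining integrals remain valid for uniform limits of polynomial kernels.

\smallskip
{\em The upper bound.} Let $u\in\M_0$ and $h=\vartheta c^tf\ge0$. By Proposition~\ref{spread}, $h$ has mass at most $CrS$ on each interval of length $r$, and total mass at most $C\ell S$. Using the Fej\'er kernel of order $4N$, and then $Nr\ge1$, we find
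\begin{equation}\label{upper}
\sum T_n^2\le C\iint\frac{N\,h(c)h(c')}{(1+N|c-c'|)^2}\dd c\dd c'\le C_2N\ell r\,S^2\ .
\end{equation}
By density, $\sum T_n^2\le C_2N\ell rS^2$ on all of $\M$.

\smallskip
{\em The lower bound.} Let $j_\alpha(z)=\Gamma(\alpha+1)(z/2)^{-\alpha}J_\alpha(z)$. Multiplying power series gives
$$j_\alpha(nX)j_\beta(nY)=\sum_{k\ge0}(-n^2/4)^kU_k\ ,$$
so this kernel is a uniform limit of elements of $V$. Recall that for $z\ge0$, $|j_\alpha(z)|\le C(1+z)^{-s}$, and likewise for $j_\beta$ with $t$ in place of $s$. Also, with $C_\beta>0$,
\begin{equation}\label{bessel}
z^tj_\beta(z)=C_\beta\cos(z-\pi t/2)+O(1/z)\qquad\text{as } z\to\infty\ .
\end{equation}
Since $t<0$ and $Y\le1$, the functions
$$(1+NX)^s\,n^tj_\alpha(nX)j_\beta(nY)\ ,\qquad N<n\le2N\ ,$$
are uniformly bounded on $\Delta$. Their Lipschitz constants are at most a fixed power of $N$.

Choose $m_0,X_0>0$ such that $u_0\ge m_0$ wherever $X\le X_0$. Let $\delta=\delta_0(N\log N)^{-1/2}$, and put
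$$W=\delta\sum\epsilon_n\,n^tj_\alpha(nX)j_\beta(nY)\ .$$
By Lemma~\ref{sz}, if $\delta_0$ is a small enough constant, then $|W|\le m_0(1+NX)^{-s}$ with high probability. Since $N^{-s}=\ell^2$, the kernel
$$u=u_0+W+C_3\ell^2\ ,\qquad C_3=m_0X_0^{-s}\ ,$$
is then nonnegative, and so it belongs to $\CC$. On ${\mathcal R}$ we have $u\le u_0+C\ell^2$. As $u_0$ vanishes to second order at $(a_0,b_0)$, it follows that $\overline v(b)\le C(\ell^2+(b-b_0)^2)$. Therefore
\begin{equation}\label{Sbound}
S(u)\le C\log N\ .
\end{equation}

Let $Q(c)=\sum\epsilon_n\cos(nc-\pi t/2)$, and let $f_0$ denote the edge values of $u_0$. By (\ref{bessel}), on $I$,
$$c^tf=c^t(f_0+C_3\ell^2)+\delta C_\beta Q+O(\delta)\ .$$
Multiply by $\vartheta Q$ and integrate. Four integrations by parts bound the contribution of the first term by $CN\ell(N\ell)^{-4}$. This is at most $C\ell$, because $N\ell\ge N^{1/4}$. Using the Schwarz inequality on the last term, we obtain
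$$\sum\epsilon_nT_n(u)\ge\delta C_\beta\int\vartheta Q^2-C\delta\Big(\ell\int\vartheta Q^2\Big)^{1/2}-C\ell\ .$$
The random variable $\int\vartheta Q^2$ has mean $\frac N2\int\vartheta+O(1)$. By Bessel's inequality, its variance is at most $CN\ell$. Since $N\ell\to\infty$, it exceeds $C^{-1}N\ell$ with high probability, and then
\begin{equation}\label{lower}
\sum\epsilon_nT_n(u)\ge C^{-1}\ell\sqrt{N/\log N}\ .
\end{equation}

In particular $u\ne0$. Dividing $u$ by its total mass gives a point of $\M$, and does not change the ratio of $\sum\epsilon_nT_n$ to $S$. By (\ref{upper}), (\ref{Sbound}) and (\ref{lower}), Lemma~\ref{count} applies to $S$ and the functions $T_n/\sqrt{C_2N\ell r}$, with
$$R=C^{-1}\sqrt{\ell/r}\,(\log N)^{-3/2}\ .$$
Since $\ell/r=N^{s(2-s)/(2+2s)}$ is a positive power of $N$, the proof is complete. \lanbox

\section{Historical Remarks}\label{hist}

Gasper proved the positivity of the product formula for $\beta\ge-1/2$ in \cite{G1}, and found its exact range in \cite{G2}. Koornwinder \cite{K} derived the formula from Bateman's solutions of the biaxially symmetric equation. The coordinates $X$, $Y$, the kernels $U_k$ and the Bessel products of Section~\ref{large} belong to that circle of ideas. The normalized $U_k$ are also the Bernstein--Durrmeyer kernels, and they appear as P\'olya urn kernels in \cite{GS}.

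Later work has simplified the proof of the product formula \cite{BH,CGL,BM}, and has carried it to other settings, such as the simplex \cite{GS,BM}, the deltoid \cite{BZ} and the compact Grassmannians \cite{RR}. These papers describe Markov sequences or convolutions where a positive product formula is available. We know of no earlier result on the extremal structure of $\M$ for exceptional parameters. Theorem~\ref{main} gives a positive answer to the analogue, for the Jacobi family, of the question of Bakry and Huet. It says nothing about their question for finite sets.

Several of our tools are standard. The use of a wave equation in this problem is familiar from the theorem of Achour and Trim\`eche; see \cite{BH}. The argument in Section~\ref{zero} adapts the peak point technique of Choquet theory \cite{Ph}. Taking a power of a function with values in a sector is a classical device in the theory of conjugate functions \cite{Z}. Lemma~\ref{count} is a one-scale form of the usual entropy bound for suprema of random processes \cite{Pi}.

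Theorem~\ref{entropy} concerns covering numbers, and we have not tried to optimize the exponent $\gamma$. We have not determined the Hausdorff or the topological dimension of the set of extreme points, nor whether this set can be dense in $\M$.

\begin{thebibliography}{99}

\bibitem{Bai} W. N. Bailey, {\em The generating function of Jacobi polynomials}, J. London Math. Soc. {\bf 13} (1938), 8--12.

\bibitem{BH} D. Bakry and N. Huet, {\em The hypergroup property and representation of Markov kernels}, S\'eminaire de Probabilit\'es XLI, Lecture Notes in Math. {\bf 1934}, Springer, 2008; arXiv:math/0601605.

\bibitem{BM} D. Bakry and L. Mbarki, {\em The Markov sequence problem for the Jacobi polynomials and on the simplex}, Tunisian J. Math. {\bf 2} (2020), 535--566.

\bibitem{BZ} D. Bakry and O. Zribi, {\em Hypergroup properties for the deltoid model}, arXiv:1503.07120.

\bibitem{B} S. Bochner, {\em Positive zonal functions on spheres}, Proc. Nat. Acad. Sci. U.S.A. {\bf 40} (1954), 1141--1147.

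\bibitem{CGL} E. A. Carlen, J. S. Geronimo and M. Loss, {\em On the Markov sequence problem for Jacobi polynomials}, Adv. Math. {\bf 226} (2011), 3426--3466; arXiv:0805.1046.

\bibitem{G1} G. Gasper, {\em Positivity and the convolution structure for Jacobi series}, Ann. of Math. {\bf 93} (1971), 112--118.

\bibitem{G2} G. Gasper, {\em Banach algebras for Jacobi series and positivity of a kernel}, Ann. of Math. {\bf 95} (1972), 261--280.

\bibitem{GS} R. C. Griffiths and D. Span\`o, {\em Orthogonal polynomial kernels and canonical correlations for Dirichlet measures}, Bernoulli {\bf 19} (2013), 548--598.

\bibitem{K} T. H. Koornwinder, {\em Jacobi polynomials, II. An analytic proof of the product formula}, SIAM J. Math. Anal. {\bf 5} (1974), 125--137.

\bibitem{L} G. Letac, {\em Comment: Lancaster probabilities and Gibbs sampling}, Statist. Sci. {\bf 23} (2008), 187--191.

\bibitem{Ph} R. R. Phelps, {\em Lectures on Choquet's Theorem}, 2nd ed., Lecture Notes in Math. {\bf 1757}, Springer, 2001.

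\bibitem{Pi} G. Pisier, {\em The Volume of Convex Bodies and Banach Space Geometry}, Cambridge Univ. Press, 1989.

\bibitem{RR} H. Remling and M. R\"osler, {\em Convolution algebras for Heckman--Opdam polynomials derived from compact Grassmannians}, arXiv:0911.5123.

\bibitem{SZ} R. Salem and A. Zygmund, {\em Some properties of trigonometric series whose terms have random signs}, Acta Math. {\bf 91} (1954), 245--301.

\bibitem{Sz} G. Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Z} A. Zygmund, {\em Trigonometric Series}, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
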